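\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\textnormal{\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}

\newcommand{\kk}{\Bbbk}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
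\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sEnd}{\mathcal{E}\!\mathit{nd}}

\title{Azumayafication of orders via a Galois-stable lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Deyn recently proved that, in characteristic zero, stacky blow-ups resolve
every order by an Azumaya algebra on a smooth Deligne--Mumford stack. We give a
short proof of this theorem. The Azumaya algebra is written down directly as the
stabiliser of a lattice over a splitting field, and the only deep input is
Hironaka's theorem for schemes.
\end{abstract}
\maketitle

\section{Introduction}

Orders are among the noncommutative spaces that lie closest to schemes. An
\emph{order} over a reduced Noetherian scheme is a coherent torsion-free sheaf of
algebras which is Azumaya on a dense open subset. Here \emph{Azumaya} means
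\'etale locally isomorphic to a matrix algebra.

To resolve an order one would like to make the base smooth and the algebra
Azumaya everywhere, while changing nothing generically. A ramified Brauer class
prevents this over schemes. De Deyn showed that it becomes possible if one allows
\emph{stacky blow-ups}, that is, root stacks as well as ordinary blow-ups. The
purpose of this note is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 1.1]{DD}}]\label{thm:main}
Let $\kk$ be a field of characteristic zero, $X$ a reduced separated
$\kk$-scheme of finite type, and $\Acal$ an order over $X$. There exist
\begin{enumerate}
\item a smooth quasi-compact separated Deligne--Mumford stack $\Xcal$ over $\kk$,
\item a proper birational morphism $\pi\colon\Xcal\to X$ which is a composition
of stacky blow-ups,
\item an Azumaya algebra $\Bcal$ on $\Xcal$ and a homomorphism of
$\Ocal_\Xcal$-algebras $\pi^*\Acal\to\Bcal$ which is an isomorphism on a dense
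open substack.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof gives slightly more: $\pi$ is a sequence of blow-ups of \emph{schemes},
ending in a smooth scheme, followed by one iterated root stack along a simple
normal crossings divisor. In \cite[end of \S3]{DD} this shape is reached by an
additional appeal to destackification.
\end{remark}

For surfaces, related results are due to Chan--Ingalls \cite{CI} and
Faber--Ingalls--Okawa--Satriano \cite{FIOS}, and root stacks were used by
Lieblich \cite{Lie} to remove the ramification of Brauer classes. In any
dimension, Oesinghaus \cite[\S3]{Oes} extends a central simple algebra, with no
prescribed order, to an Azumaya algebra on a smooth stack. Both he and De Deyn
take a root stack, extend the Brauer class by purity, flatten a twisted module,
and resolve the resulting stack.

We keep two ideas from these works: the use of a root stack, and the plan of
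making a module locally free and taking its endomorphisms. The difference is that
we choose generators for the module \emph{before} constructing the stack. As a
result we need no maximal or hereditary orders, no Brauer groups, no purity
theorem, and no blow-up or resolution of a stack.

Here is the argument in outline. Let $A$ be the generic fibre of $\Acal$, and
split it by a Galois extension $L$ of the function field, so that $A$ acts on
$L^n$. If $L$ is large enough, the Galois group lifts to a \emph{finite} group of
semilinear maps of $L^n$ commuting with $A$. The orbit of a basis then generates a
lattice which is stable under both this group and $\Acal$. We choose $\Xcal$ so
that $L$ is unramified over it and the determinants of the generators are locally
ordered by divisibility. The lattice is then locally free by Cramer's rule, and
its endomorphism algebra descends to $\Xcal$.

In \S\ref{sec:prelim} we state the standard results that we use, construct the
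finite group, and construct the stack. Theorem~\ref{thm:main} is proved in
\S\ref{sec:proof}, and \S\ref{sec:comparison} compares the construction with that
of \cite{DD}.

\begin{conventions*}
The field $\kk$ has characteristic zero. A variety is an integral separated
$\kk$-scheme of finite type, and snc stands for simple normal crossings. Sheaves
on a Deligne--Mumford stack are taken on its small \'etale site. For a domain $O$
and $f,g\in\Frac(O)^\times$, we say that $f$ \emph{divides} $g$ if $g/f\in O$, and
write $f\sim g$ if $g/f\in O^\times$.
\end{conventions*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on blow-ups and root stacks}

\subsubsection{Blow-ups}\label{sss:hironaka}
We use Hironaka's theorem \cite{Hir} in the following form; see
\cite[Theorems 3.35 and 3.36]{Kol}. All blow-ups have nowhere dense centres.
\begin{itemize}
\item A reduced $\kk$-scheme of finite type can be made smooth by a finite
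sequence of blow-ups.
\item For a non-zero coherent ideal on a smooth variety $X$, there is a finite
sequence of blow-ups $X'\to X$, with $X'$ smooth, such that the ideal it generates
on $X'$ is that of a divisor supported on an snc divisor $D$.
\end{itemize}
The second statement also applies to finitely many non-zero coherent
\emph{fractional} ideals $\Jcal_i$: we can make every $\Jcal_i\Ocal_{X'}$
invertible, and equal to $\Ocal_{X'}$ outside $D$. Indeed, choose a non-zero
coherent ideal $\Ical$ with $\Ical\Jcal_i\subseteq\Ocal_X$ for all $i$, apply the
statement to $\Ical\cdot\prod_i(\Ical\Jcal_i)$, and use that a factor of an
invertible ideal is invertible.

\subsubsection{Root stacks}\label{sss:root}
Let $X'\to X$ and $D$ be as above and let $N\geq1$. Taking the $N$-th root stack
along each component $D_i$ of $D$ in turn gives a stack $\Xcal\to X'$. Over an
affine open $\Spec C$ on which $D_i$ has the equation $x_i$, it is
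\[
\bigl[\Spec\bigl(C[t_1,\dots,t_r]/(t_1^N-x_1,\dots,t_r^N-x_r)\bigr)\big/\mu_N^r\bigr].
\]
It is a smooth quasi-compact separated Deligne--Mumford stack, proper over $X'$.
It contains $X'\setminus D$ as a dense open substack, and each $D_i$ pulls back to
$N$ times a Cartier divisor; see \cite{Cad} and \cite[\S3]{BLS}. We call such a
composition $\pi\colon\Xcal\to X'\to X$ a \emph{root model} of $X$. Every root
model satisfies i) and ii) of Theorem~\ref{thm:main}.

\subsection{Galois extensions}\label{ss:galois}
Let $\Xcal$ be a root model of a smooth variety with function field $K$, and let
$\iota\colon\Spec K\to\Xcal$ be the generic point. A \emph{chart} is an \'etale
morphism $\Spec R\to\Xcal$ with $R$ a domain. Charts cover $\Xcal$, and for each
of them $R$ is normal and $Q=\Frac R$ is a finite extension of $K$. A $K$-vector
space $W$ gives a quasi-coherent sheaf $\underline W=\iota_*W$, whose sections on
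a chart are $W_Q=Q\otimes_KW$.

Let $L/K$ be a finite Galois extension with group $G$, and let
$\Scal\subseteq\underline L$ be the integral closure of $\Ocal_\Xcal$. It is
quasi-coherent, as integral closure commutes with \'etale base change
\cite[Tag 03GE]{Stacks}. Its ring of sections $S$ on a chart is the integral
closure of $R$ in the finite \'etale $Q$-algebra $L_Q$. Thus $S$ is finite over
$R$, it is a finite product of normal domains, and $S^G=S\cap Q=R$. For a maximal
ideal $\m\subset S$, the field $\Frac(S_\m)$ is a factor of $L_Q$, so it contains
both $L$ and $Q$. We keep the notation $R$, $Q$, $S$ throughout.

We say that $G$ acts \emph{freely} on $S$ if, for every $\sigma\neq1$ and every
maximal ideal $\m$, there is an $s\in S$ with $\sigma(s)-s\notin\m$. In that case
Galois descent holds \cite[Theorem 1.3]{CHR}: the ring $S$ is a finite \'etale
cover of $R=S^G$, and
\begin{equation}\label{eq:descent}
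S\otimes_RE^G\xrightarrow{\ \sim\ }E
\end{equation}
for every $S$-module $E$ with a semilinear action of $G$.

\subsection{Lifting the Galois group}
The next lemma is a concrete form of the classical fact that a Brauer class can be
represented by a cocycle of roots of unity.

\begin{lemma}\label{lem:finite}
Let $A$ be a central simple algebra of degree $n$ over a field $K$ of
characteristic zero. There are a finite Galois extension $L/K$, an identification
$A\otimes_KL=\Mat_n(L)$, and a finite group $\Gamma$ of $K$-linear automorphisms
of $L^n$ commuting with $A$, such that $\Gamma$ contains a $\sigma$-semilinear map
for every $\sigma\in\Gal(L/K)$.
\end{lemma}

\begin{proof}
Choose a finite Galois splitting field $L_0$ and view $A$ inside
$A\otimes_KL_0=\Mat_n(L_0)$. Let Galois groups act entrywise on matrices and
vectors. By the Skolem--Noether theorem, for each $\tau\in\Gal(L_0/K)$ there is a
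$u_\tau\in\GL_n(L_0)$ with $u_\tau\tau(a)=au_\tau$ for all $a\in A$. Let
$L\supseteq L_0$ be a finite Galois extension of $K$ containing an $n$-th root of
every $\det u_\tau$, and rescale so that $u_\tau\in\SL_n(L)$.

Let $\Gamma$ be the group of those maps $v\mapsto u\,\sigma(v)$, with
$u\in\SL_n(L)$ and $\sigma\in\Gal(L/K)$, that commute with $A$. Every $\sigma$
occurs: take $u=u_\tau$ for $\tau=\sigma|_{L_0}$. If $u$ and $u'$ occur with the
same $\sigma$, then $u'u^{-1}$ commutes with $A$, hence with $\Mat_n(L)$. It is
therefore a scalar of determinant one, that is, an $n$-th root of unity. So
$\Gamma$ is finite.
\end{proof}

\subsection{Choosing a root model}
We need two elementary facts about local domains. The first is known as the
$u,u^{-1}$ lemma \cite[Theorem 67]{Kap}. The second is the usual Newton polygon
computation.

\begin{lemma}\label{lem:root}
Let $O$ be a normal local domain. If $h\in\Frac(O)^\times$ is a root of a
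polynomial over $O$ having a unit among its coefficients, then $h\in O$ or
$h^{-1}\in O$.
\end{lemma}

\begin{proof}
The homogenised polynomial defines a closed subscheme of $\mathbb P^1_O$ with
finite fibres, which is therefore finite over $O$. By normality its point $[h:1]$
extends to an $O$-point. As $O$ is local, this point lies in one of the two
standard affine opens.
\end{proof}

\begin{lemma}\label{lem:newton}
Let $(O,\m)$ be a local domain and let $f_1,\dots,f_m\in\Frac(O)^\times$, each
dividing the next. Let $e_0=1,e_1,\dots,e_m$ be their elementary symmetric
functions. For every $l$ there are $a<b$ with $e_a,e_b\neq0$ and
$f_l^{\,b-a}\sim e_b/e_a$.
\end{lemma}

\begin{proof}
The indices $j$ with $f_j\sim f_l$ form an interval $a<j\leq b$. For
$i\in\{a,b\}$, either $i\in\{0,m\}$ or $f_{i+1}/f_i\in\m$. Hence every term of
$e_i$ other than $f_1\cdots f_i$ lies in $\m f_1\cdots f_i$, and so
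$e_i\sim f_1\cdots f_i$. Thus $e_b/e_a\sim f_{a+1}\cdots f_b\sim f_l^{\,b-a}$.
\end{proof}

Part ii) of the following proposition is a weak form of Abhyankar's lemma
\cite[XIII, \S5]{SGA1}; compare also Rydh's \'etalification \cite{Ryd11}. Since we
may blow up as much as we like, it has a direct proof.

\begin{proposition}\label{prop:model}
Let $X$ be a smooth variety with function field $K$, let $L/K$ be a finite Galois
extension with group $G$, and let $F\subset L^\times$ be a finite set. There is a
root model $\Xcal\to X$ such that, on every chart,
\begin{enumerate}
\item for every maximal ideal $\m\subset S$ and any two elements of $F$, one
divides the other in $S_\m$;
\item $G$ acts freely on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $\sigma\in G\setminus\{1\}$ choose a non-zero element of the form
$f_\sigma=\sigma(t)-t$ with $t\in L$. Enlarge $F$ so that it contains every
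$f_\sigma$ and is $G$-stable, and put $m=|F|$. Then $K$ contains the elementary
symmetric functions $e_0,\dots,e_m$ of the elements of $F$, as well as the
coefficients of
\[
p(z)=\prod_{f,g\in F}(z-f/g).
\]
By \S\ref{sss:hironaka} there are blow-ups $X'\to X$ and an snc divisor $D$ on the
smooth variety $X'$ such that the coefficients of $p$ generate an invertible
fractional ideal, and the divisor of every non-zero $e_i$ is supported on $D$. Let
$\Xcal$ be the root model given by $X'$, $D$ and $N=m!$. Fix a chart and a maximal
ideal $\m\subset S$, and put $O=S_\m$.

i) At the image of $\m$ in $X'$, one coefficient of $p$ divides all the others.
Dividing $p$ by it gives a polynomial over $O$ with a coefficient equal to $1$.
Now apply Lemma~\ref{lem:root} to the root $f/g$.

ii) Suppose that $\sigma\neq1$ satisfies $\sigma(s)-s\in\m$ for all $s\in S$. Then
$\sigma$ acts on $O$, and it acts trivially on the residue field. By i) we can
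order $F$ by divisibility in $O$, so Lemma~\ref{lem:newton} gives
$f_\sigma^{\,b-a}\sim e_b/e_a$ for some $0\leq a<b\leq m$. The divisor of
$e_b/e_a$ is supported on $D$, so its pullback to the chart is $N$ times a Cartier
divisor. As $b-a$ divides $N$, it follows that $e_b/e_a\sim c^{\,b-a}$ for some
$c\in Q^\times$. Thus a power of $u=f_\sigma/c$ is a unit of $O$, and by normality
$u$ is a unit of $O$.

Let $d$ be the order of $\sigma$. The sum $\sum_{i=0}^{d-1}\sigma^i(f_\sigma)$
telescopes to zero, and $\sigma$ fixes $c$. Hence
\[
0=\sum_{i=0}^{d-1}\sigma^i(u)\equiv d\,u\pmod{\m O}.
\]
This is impossible, because the residue field has characteristic zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the theorem for every coherent $\Ocal_X$-algebra $\Acal$ that is Azumaya
on a dense open subset, whether or not it is torsion-free.

\subsection*{Step 1}
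This hypothesis is preserved by pullback along blow-ups, so by
\S\ref{sss:hironaka} we may assume that $X$ is smooth. Its finitely many connected
components can be treated separately, so we may assume that $X$ is a smooth
variety. Let $K$ be its function field. The generic fibre $A$ of $\Acal$ is a
central simple $K$-algebra, say of degree $n$.

\subsection*{Step 2}
We construct the stack. Take $L$ and $\Gamma$ from Lemma~\ref{lem:finite}, and put
$G=\Gal(L/K)$ and $V=L^n$. Let $\Omega\subset V$ be the union of the
$\Gamma$-orbits of the standard basis vectors. It is a finite $\Gamma$-stable set.

Cover $X$ by finitely many non-empty affine opens $X_i$, and choose finitely many
generators $a_{ij}$ of each $\Ocal(X_i)$-module $\Acal(X_i)$. They act on $V$
through $A$. Put
\[
\Omega_i=\bigcup_j a_{ij}\Omega\subset V,\qquad
F=\bigcup_i\bigl\{\det(v_1,\dots,v_n)\bigm| v_1,\dots,v_n\in\Omega_i\bigr\}\setminus\{0\}.
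\]
Let $\pi\colon\Xcal\to X$ be a root model given by Proposition~\ref{prop:model}
for $L$ and the finite set $F$. By \S\ref{sss:root} it satisfies i) and ii) of the
theorem. From now on we only use charts that map into some $X_i$; these still
cover $\Xcal$.

\subsection*{Step 3}
We construct the lattice. Restriction to the generic point is an algebra
homomorphism $\pi^*\Acal\to\underline A$. Let $\Mcal$ be the coherent
$\Scal$-module defined as the image of
\[
(\Scal\otimes_{\Ocal_\Xcal}\pi^*\Acal)^{\oplus\Omega}\longrightarrow\underline V,
\qquad (s_\omega\otimes a_\omega)_\omega\longmapsto\sum_\omega s_\omega a_\omega\omega.
\]
On a chart, let $\Lambda\subseteq A_Q$ be the image of $\pi^*\Acal$. The sections
of $\Mcal$ are then
\[
M=S\Lambda\Omega\subseteq V_Q .
\]
Since $\Lambda$ is a unital ring commuting with $S$, we have $\Omega\subseteq M$
and $\Lambda M\subseteq M$. If $\gamma\in\Gamma$ is $\sigma$-semilinear, then
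$\gamma(sa\omega)=\sigma(s)\,a\,\gamma(\omega)$, so $\gamma M=M$.

We claim that $M$ is a locally free $S$-module of rank $n$. Suppose that the chart
maps into $X_i$, so that $\Omega_i$ generates $M$ over $S$. Let $\m\subset S$ be a
maximal ideal. The submodule $M_\m\subseteq\Frac(S_\m)^n$ contains the standard
basis, so some $n$ vectors of $\Omega_i$ have non-zero determinant. By
Proposition~\ref{prop:model}~i) we can choose $v_1,\dots,v_n\in\Omega_i$ whose
determinant is non-zero and divides, in $S_\m$, every non-zero determinant of
vectors of $\Omega_i$. For $v\in\Omega_i$, Cramer's rule gives
\[
v=\sum_{j=1}^n
\frac{\det(v_1,\dots,v_{j-1},v,v_{j+1},\dots,v_n)}{\det(v_1,\dots,v_n)}\,v_j ,
\]
and the coefficients lie in $S_\m$. So $v_1,\dots,v_n$ is a basis of $M_\m$, which
proves the claim. (This is the standard mechanism behind the flattening of
modules; cf.\ \cite[Lemma 1]{Lip} and \cite{Vil}.)

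\subsection*{Step 4}
We descend the coherent algebra $\Ecal=\sEnd_\Scal(\Mcal)$. As $Q\otimes_RM=V_Q$,
we may view $\Ecal$ as a subalgebra of
$\underline{\End_L(V)}=\underline{A\otimes_KL}$, with sections
\[
E=\End_S(M)=\{x\in A_Q\otimes_KL\mid xM\subseteq M\}.
\]
Let $G$ act on $A_Q\otimes_KL$ through the second factor. If $\gamma\in\Gamma$ is
$\sigma$-semilinear, then $\gamma(a\otimes l)\gamma^{-1}=a\otimes\sigma(l)$,
because $\gamma$ commutes with $A$. So $\sigma$ acts as conjugation by $\gamma$,
and this preserves $E$ since $\gamma M=M$. Thus $G$ acts $\Scal$-semilinearly on
$\Ecal$ by $\Ocal_\Xcal$-algebra automorphisms.

Define $\Bcal=\Ecal^G$. This is a coherent $\Ocal_\Xcal$-algebra, with sections
\[
B=E^G=\{a\in A_Q\mid aM\subseteq M\}.
\]
By Proposition~\ref{prop:model}~ii) and \eqref{eq:descent}, $S$ is a finite
\'etale cover of $R$ and $S\otimes_RB\cong\End_S(M)$ as algebras. Since $M$ is
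locally free of rank $n$, the algebra $\Bcal$ is Azumaya.

Finally, $\Lambda M\subseteq M$ means that $\Lambda\subseteq B$, so
$\pi^*\Acal\to\underline A$ factors through an algebra homomorphism
$\pi^*\Acal\to\Bcal$. At the generic point this is the identity of $A$. Both
sheaves are coherent, so it is an isomorphism on a dense open substack. \qed

\section{A comparison to the construction of De Deyn}\label{sec:comparison}

The proof in \cite{DD} also starts from Hironaka's theorem. It then relies on
three further groups of results, none of which is needed above.
\begin{itemize}[leftmargin=20pt]
\item It enlarges $\Acal$ to a maximal order and removes the ramification in
codimension one, using the structure theory of hereditary orders and their graded
Rees algebras. We never examine the ramification of $\Acal$. The root stack only
serves to make the action of $G$ free.
\item It uses purity for the Brauer group of a stack to produce modules \'etale
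locally, and reflexive Morita theory to glue their flattenings. We have one global
lattice $\Mcal$, so there is nothing to glue.
\item It uses the cofinality of blow-ups \cite{Ryd25} to dominate the glued
modification by blow-ups, and then resolves the resulting stack. Our determinants
are known in advance, so all blow-ups take place on schemes before any root is
taken, and the stack is smooth from the start.
\end{itemize}

On the other hand, the root stack in \cite{DD} is more economical, because it uses
the actual ramification indices of the order. This plays no role in
Theorem~\ref{thm:main}, but it matters for the Morita equivalence with terminal
orders in \cite[\S4]{DD}, which we do not address. Our index $N$ is usually much
larger than necessary, and we may blow up points where $\Acal$ is already Azumaya.
Note, however, that Step~4 works on any root model on which $G$ acts freely and
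$\Mcal$ is locally free. Sometimes a small one is easy to see.

\begin{example}[A quaternion order]
Suppose that $\sqrt{-1}\in\kk$. Let $\Acal$ be the order over $\kk[x,y]$ generated
by $i$ and $j$ with $i^2=x$, $j^2=y$ and $ij=-ji$. It is split by $L=\kk(s,t)$,
where $s^2=x$ and $t^2=y$, via
\[
i\mapsto\begin{pmatrix}s&0\\0&-s\end{pmatrix},\qquad
j\mapsto\begin{pmatrix}0&t\\t&0\end{pmatrix}.
\]
The matrices occurring in $\Gamma$ are constant, so $\Omega\subset\kk^2$. The
square root stack along the two axes is $\Xcal=[\Spec\kk[s,t]/\mu_2^2]$, and
$\Scal$ is the algebra of the $G$-torsor $\Spec\kk[s,t]\to\Xcal$. Here
$\Mcal=\Scal^{2}$ is already free, so no blow-up is needed. The pullback of
$\Bcal$ to $\Spec\kk[s,t]$ is $\Mat_2(\kk[s,t])$, generated by $i/s$ and $j/t$.
\end{example}

\end{document}
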